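\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{subprob}{Problem}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{BALANCED STEINHAUS TRIANGLES OF SMALL SIZE IN FINITE ABELIAN GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sequence of length $m$ in an abelian group of order $n$ is \textit{balanced} if all elements of the group occur equally often in its Steinhaus triangle. Molluzzo asked whether, in $\Zn$, such a sequence exists whenever $n$ divides $\binom{m+1}{2}$. We give explicit balanced sequences with no assumption that $m$ is large compared with $n$. For odd $n$ we obtain every length $m\equiv-1\pmod n$ not divisible by $3$. For odd prime powers, this raises the proportion of admissible lengths covered from $2/3$ to $5/6$. For every odd prime $p$ we obtain the smallest admissible length, $p-1$. We answer Molluzzo's question positively in every finite abelian $3$-group, extending Chappelon's theorem for $\Z/3^k\Z$. For even $n$ we obtain all lengths $m\equiv0$ or $-1\pmod{12n}$, the second class being new. The problem for general prime powers remains open.
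\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $n$ and let $X=(u_0,\ldots,u_{m-1})$ be a sequence in $G$. Its \textit{derived sequence} is
$$
\partial X=(u_0+u_1,\ u_1+u_2,\ \ldots,\ u_{m-2}+u_{m-1}).
$$
The terms of $X,\partial X,\ldots,\partial^{m-1}X$ form a multiset $\Delta X$, the \textit{Steinhaus triangle} of $X$. A multiset is \textit{balanced} if all elements of $G$ have the same multiplicity in it, and $X$ is balanced if $\Delta X$ is. Figure~\ref{fig} gives an example. The length of a balanced sequence is always \textit{admissible}, meaning that $n$ divides $\binom{m+1}{2}$.

\begin{figure}[ht]
$$
\begin{array}{c}
5\quad4\quad6\quad1\quad3\quad2\\
2\quad3\quad0\quad4\quad5\\
5\quad3\quad4\quad2\\
1\quad0\quad6\\
1\quad6\\
0
\end{array}
$$
\caption{\label{fig}The balanced triangle of Theorem~\ref{prime} in $\Z/7\Z$}
\end{figure}

Steinhaus \cite{St} asked for the converse in $\Z/2\Z$, and Harborth \cite{Ha} proved it. Molluzzo \cite{Mo} raised the question for all cyclic groups.

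\begin{prob}[Molluzzo, 1976]
Is every admissible length the length of a balanced sequence in $\Zn$?
\end{prob}

The answer is positive for $n=3^k$ \cite{C08}, for $n=5,7$ \cite{Cth} and for $n=4$ \cite{CE}. It can be negative for short lengths, as it is for $(n,m)=(15,5)$ and $(21,6)$ \cite{Cth}. Three general constructions are due to Chappelon. For odd $n$, arithmetic progressions give the lengths $m\equiv0,-1\pmod{\beta(n)n}$, where $\beta(n)$ is the least $e\geq1$ with $2^{en}\equiv\pm1\pmod n$ \cite{C08}. Still for odd $n$, interlaced progressions give $m\equiv0\pmod n$ and $m\equiv-1\pmod{3n}$ \cite{C11}, which is $2/3$ of the admissible lengths when $n$ is a prime power. For arbitrary $n$, the multiples of $12n$ were obtained in \cite{C25}.

In this paper we construct balanced sequences of the following lengths $m$. As usual, $\rad(n)$ is the product of the primes dividing $n$.
\begin{itemize}
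\item In any abelian group of odd order $n$: all $m\equiv0,-1\pmod{\lcm(3,n)}$. In a $3$-group, these are all the admissible lengths.
\item In $\Zn$ with $n$ odd: all $m\equiv0,-1\pmod n$ with $3\nmid m$.
\item In $\Z/p\Z$ with $p$ an odd prime: $m=p-1$.
\item In $\Zn$ with $n$ odd and all prime factors of $n$ congruent to $2$ modulo $3$: all $m\equiv-1\pmod{n\rad(n)}$.
\item In $\Zn$ with $n$ even: all $m\equiv0,-1\pmod{12n}$, and also all multiples of $4n$ if $n\equiv2\pmod 4$.
\end{itemize}
Several ingredients come from Chappelon's work. These are the use of antisymmetric sequences \cite{C08}, the passage to a local rule invariant under rotation \cite{C25}, and the interlacing of three progressions \cite{C11}.

Section~2 expresses a sum over a triangle by sums over lines. Section~3 produces triangles from coefficients of power series. Groups of odd order are treated in Section~4, and the result is refined for cyclic groups in Section~5 by means of rotations. Section~6 deals with even order, and Section~7 lists what is left open.

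\section{Generalities on arrays}

\subsection{Arrays and triangles}

For $N\in\Z$, let $P_N$ be the set of points $w=(w_0,w_1,w_2)=(x,y,z)\in\Z^3$ with $x+y+z=N$. Let $e_0,e_1,e_2$ be the standard basis of $\Z^3$. A \textit{direction} is a vector $\eps=e_i-e_j$ with $i\neq j$. A \textit{line} is a subset $\{w_k=s\}$ of $P_N$, and a \textit{row} is a line $\{x=s\}$. The \textit{class} of $w$ is
$$
c(w)=y-z \bmod 3.
$$
Three consecutive points of a line have distinct classes. The set
$$
T(s_0,s_1,s_2)=\{w\in P_N \mid w_k\geq s_k\text{ for }k=0,1,2\}
$$
is a \textit{triangle} of size $N+1-s_0-s_1-s_2$. We write $T_m$ for the triangle $T(0,0,0)$ of $P_{m-1}$.

An \textit{array} is a map $f:P_N\to G$ such that
$$
f(w+e_0)+f(w+e_1)+f(w+e_2)=0\qquad\text{for all }w\in P_{N-1}.
$$
It is \textit{antisymmetric} if $f(x,z,y)=-f(x,y,z)$. We put $f^*(w)=(-1)^xf(w)$, and we write $f(T)$ for the multiset of values of $f$ on $T$.

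\begin{prop}\label{sign}
Let $f$ be an array and $T$ a triangle of size $m$. Then $f^*(T)$ is the Steinhaus triangle of a sequence of length $m$. If $f$ is antisymmetric and $T=T_m$, then $f^*(T)=f(T)$.
\end{prop}

\begin{proof}
We have $f^*(x+1,y,z)=f^*(x,y,z+1)+f^*(x,y+1,z)$. Thus each row of $f^*$ on $T$, read with increasing $y$, is derived from the preceding one. In the antisymmetric case, the multiset of values on each row of $T_m$ is invariant under negation.
\end{proof}

\subsection{Sums over lines}

By Fourier inversion, $f(T)$ is balanced if and only if $\sum_{w\in T}\chi(f(w))=0$ for every nontrivial character $\chi$ of $G$. The next two lemmas serve to compute such sums.

A map on $P_N$ is \textit{$M$-periodic} if it is invariant under translation by $M\eps$ for every direction $\eps$. For an $M$-periodic complex function $F$, the \textit{line sum} $S_k(s)$ is the sum of $F$ over $M$ consecutive points of the line $\{w_k=s\}$.

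\begin{lem}\label{lines}
Let $F$ be $M$-periodic with $\sum_{s=0}^{M-1}S_0(s)=0$, and let $T=T(s_0,s_1,s_2)$ have size $M$. Then
$$
\sum_{w\in T}F(w)=-\frac1M\sum_{k=0}^{2}\sum_{i=0}^{M-1}i\,S_k(s_k+i).
$$
In particular, if all line sums vanish, then $F$ has sum zero on every triangle of size $M$ or $M-1$.
\end{lem}

\begin{proof}
Regard $F$ as a function on the $M^2$ residue classes of $P_N$ modulo $M$. Its total sum is zero. Let $i_k(w)\in\{0,\ldots,M-1\}$ be the remainder of $w_k-s_k$. Then $i_0+i_1+i_2\equiv M-1\pmod M$, so this sum is $M-1$ or $2M-1$. The residue classes of the first kind correspond bijectively to the points of $T$, and their indicator function is $(2M-1-i_0-i_1-i_2)/M$. Multiplying by $F$ and summing gives the formula. A triangle of size $M-1$ is obtained from one of size $M$ by removing a side, which consists of $M$ consecutive points of a line.
\end{proof}

\begin{lem}\label{shift}
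Let $F$ be $M$-periodic. Suppose that, on a line of direction $\eps$, there are an integer $q$ and a function $\zeta$ with
\begin{equation}\label{eqshift}
F(w+q\eps)=\zeta(w)F(w),\qquad \zeta(w+q\eps)=\zeta(w)\neq1.
\end{equation}
Then the sum of $F$ on this line is zero.
\end{lem}

\begin{proof}
The sum $\sum_{i=0}^{M-1}F(w+iq\eps)$ is unchanged by multiplication by $\zeta(w)$, so it is zero. Adding these sums over $M$ consecutive points $w$ gives $M$ times the line sum.
\end{proof}

\section{Arrays generated by power series}

Let $\omega$ be a primitive cube root of unity, and define $\lambda:\Z[\omega]\to\Z$ by $\lambda(a+b\omega)=b$. Then $\lambda(\bar\xi)=-\lambda(\xi)$, and $\lambda$ takes the values $0,1,-1$ at $1,\omega,\omega^2$. Writing $[t^d]$ for the coefficient of $t^d$ in a power series, we set
\begin{gather*}
K_d(w)=[t^d]\,(1+t)^x(1+\omega t)^y(1+\omega^2t)^z,\\
g_d(w)=\lambda\big(K_d(w)\big),\qquad f_d(w)=\lambda\big(\omega^{c(w)}K_d(w)\big),\\
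h_d(w)=[t^d]\,(-2)^x(1+t)^y(1-t)^z.
\end{gather*}
The maps $g_d$ and $f_d$ take values in $\Z$, and $h_d$ takes values in $\Z[1/2]$. Let $\rho(x,y,z)=(z,x,y)$ be the rotation of order three.

\begin{prop}\label{arrays}
On every $P_N$, the maps $f_d$, and the maps $h_d$ with $d$ odd, are antisymmetric arrays. If $3\nmid d$, then
$$
f_d(w)=g_d\big(\rho^{\,dc(w)}w\big).
$$
\end{prop}

\begin{proof}
The array relations follow from the identities
$$
(1+t)+\omega(1+\omega t)+\omega^2(1+\omega^2t)=0,\qquad -2+(1+t)+(1-t)=0.
$$
Exchanging $y$ and $z$ conjugates $\omega^{c(w)}K_d(w)$ and multiplies $h_d$ by $(-1)^d$. Replacing $w$ by $\rho w$ amounts to replacing $t$ by $\omega t$, so $K_d(\rho w)=\omega^dK_d(w)$. The last claim follows because $d^2\equiv1\pmod3$.
\end{proof}

With $W=x+\omega y+\omega^2z$, the series defining $K_d$ on $P_N$ is
\begin{equation}\label{exp}
\exp\left(Wt-\overline W\,\frac{t^2}{2}+N\,\frac{t^3}{3}-W\,\frac{t^4}{4}+\cdots\right).
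\end{equation}
Hence $K_1=W$ and $K_2=(W^2-\overline W)/2$, which gives
\begin{equation}\label{low}
g_1=y-z,\qquad g_2=\tfrac12(y-z)(3x+1-N).
\end{equation}

When $d$ is a power of a prime $p$, suitable translations act on these maps in a simple way modulo powers of $p$.

\begin{prop}\label{cong}
Let $p$ be a prime and let $s\geq0$, $r\geq1$, $u\geq1$ be integers. Put $d=p^s$, $q=up^{s+r-1}$ and $\eps=e_i-e_j$. Then
$$
K_d(w+q\eps)\equiv K_d(w)+up^{r-1}(\omega^{id}-\omega^{jd})\pmod{p^r}.
$$
If $p=3$, there is also a number $\kappa\in\{\pm1,\pm2\}$, depending only on $\eps$, such that
$$
h_d(w+q\eps)\equiv h_d(w)+u3^{r-1}\kappa\pmod{3^r}.
$$
\end{prop}

\begin{proof}
The integer $\binom qk=\frac qk\binom{q-1}{k-1}$ is divisible by $p^r$ for $0<k<d$. For $k=d$ it is congruent to $up^{r-1}$ modulo $p^r$, since $\binom{q-1}{d-1}\equiv1\pmod p$ by Lucas' theorem. Therefore every series $A=1+\kappa t+\cdots$ over $\Z[\omega]$ satisfies
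$$
A^q=\sum_k\binom qk(A-1)^k\equiv1+up^{r-1}\kappa^dt^d\pmod{p^r,\ t^{d+1}}.
$$
Translation by $q\eps$ multiplies the series defining $K_d$ by $A^q$, where $A=(1+\omega^it)/(1+\omega^jt)$. Here $\kappa^d=(\omega^i-\omega^j)^d\equiv\omega^{id}-\omega^{jd}\pmod p$, which proves the first congruence.

For $h_d$, the multiplier is $A^q$ or $(-2)^{\pm q}A^q$, where $A$ is a quotient of two distinct polynomials among $1$, $1+t$, $1-t$. Thus $\kappa\in\{\pm1,\pm2\}$. It remains to note that $(-2)^q\equiv1\pmod{3^r}$ and $(-2)^x\kappa^d\equiv\kappa\pmod3$.
\end{proof}

For $p\neq3$ the roots $\omega^{id}$ and $\omega^{jd}$ are distinct, so
\begin{equation}\label{unit}
\lambda\big(\omega^c(\omega^{id}-\omega^{jd})\big)\in\{\pm1,\pm2\}\qquad\text{for every }c.
\end{equation}

\section{Balanced sequences in groups of odd order}

\begin{thm}\label{odd}
Let $G$ be an abelian group of odd order $n$. Then $G$ contains a balanced sequence of length $m$ for every positive integer $m\equiv0$ or $-1\pmod{\lcm(3,n)}$.
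\end{thm}

For cyclic groups this is contained in \cite{C11} when $3\nmid n$. When $3\mid n$, it replaces the class $-1$ modulo $3n$ of \cite{C11} by the whole class $-1$ modulo $n$.

We first build one array for each Sylow subgroup. Let $v_p$ denote the $p$-adic valuation. The case $\sigma=1$ of the lemma will be needed only in Section~6.

\begin{lem}\label{sylow}
Let $p$ be an odd prime, $H$ an abelian group of order $p^a>1$, and $\sigma\in\{0,1\}$. On every $P_N$ there is an antisymmetric array $f_H$ with values in $H$ and with the following properties.
\begin{enumerate}
\item It is $\lcm(3,p^{a+\sigma})$-periodic.
\item For each nontrivial character $\chi$ of $H$, there is an integer $v$ with $\sigma\leq v<a+\sigma$ such that $F=\chi\circ f_H$ satisfies \eqref{eqshift} for every direction $\eps$ and every $q\geq1$ with $v_p(q)=v$, provided that $3\mid q$ if $p\neq3$.
\end{enumerate}
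\end{lem}

\begin{proof}
Write $H=\bigoplus_l\Z/p^{a_l}\Z$ and put $s_l=\sigma+a_1+\cdots+a_{l-1}$. With $d=p^{s_l}$, define the $l$th component of $f_H$ to be $f_d\bmod p^{a_l}$ if $p\neq3$, and $h_d\bmod 3^{a_l}$ if $p=3$. If $p\neq3$, we consider only translations $q\eps$ with $3\mid q$, which preserve classes. By Proposition~\ref{cong}, the $l$th component is invariant under such a translation as soon as $v_p(q)\geq s_l+a_l$. This proves (1).

Let $l$ be the last index on which $\chi$ is nontrivial, let $p^r$ be the order of $\chi$ on that factor, and put $v=s_l+r-1$. Let $q=up^v$ with $p\nmid u$. Translation by $q\eps$ does not change the components before the $l$th. Modulo $p^r$, it adds $up^{r-1}\delta$ to the $l$th, where $\delta\in\{\pm1,\pm2\}$ by Proposition~\ref{cong} and \eqref{unit}. For fixed $\eps$, the number $\delta$ depends only on $c(w)$, and it is constant if $p=3$. This proves (2).
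\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $M\in\{m,m+1\}$ be divisible by $\lcm(3,n)$. On $P_{m-1}$, let $f$ be the array whose components are the $f_H$, with $\sigma=0$, for the Sylow subgroups $H$ of $G$. It is antisymmetric and $M$-periodic.

Let $\chi$ be a nontrivial character of $G$. Choose a prime $p$ such that $\chi$ is nontrivial on the Sylow $p$-subgroup, with $p\neq3$ if possible. Take $v$ from Lemma~\ref{sylow} and put
\begin{equation}\label{q}
q=M/p^{\,v_p(M)-v}.
\end{equation}
If $p\neq3$, then $3\mid q$ and all the other components of $f$ are $q$-periodic. If $p=3$, then $\chi$ is trivial on the other components. In both cases $\chi\circ f$ satisfies \eqref{eqshift} in every direction. By Lemmas~\ref{shift} and~\ref{lines}, its sum on $T_m$ is zero. Thus $f(T_m)$ is balanced, and it is a Steinhaus triangle by Proposition~\ref{sign}.
\end{proof}

\begin{cor}
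An abelian group of order $3^k$, $k\geq1$, contains a balanced sequence of length $m$ if and only if $3^k$ divides $\binom{m+1}{2}$.
\end{cor}

\begin{proof}
Since $m$ and $m+1$ are coprime, the condition means $m\equiv0$ or $-1\pmod{3^k}$.
\end{proof}

\section{A refinement by rotations}

The factor $3$ in Theorem~\ref{odd} comes from the three classes of points. In cyclic groups it can often be removed.

\begin{thm}\label{linear}
Let $n$ be odd, and let $m\equiv0$ or $-1\pmod n$ with $3\nmid m$. Then the sequence $(u_0,\ldots,u_{m-1})$ given by
$$
u_y=\begin{cases}
2y+1-m&\text{if }2y+1-m\equiv0\pmod3,\\
-y&\text{if }2y+1-m\equiv1\pmod3,\\
m-1-y&\text{if }2y+1-m\equiv2\pmod3
\end{cases}
$$
is balanced in $\Zn$.
\end{thm}

The next two theorems include lengths divisible by $3$.

\begin{thm}\label{prime}
For every odd prime $p$, there is a balanced sequence of length $p-1$ in $\Z/p\Z$. For $p\geq5$, one may take
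$$
u_y=\begin{cases}
2(y+1)&\text{if }2y+2-p\equiv0\pmod3,\\
-(y+1)(y+2)&\text{if }2y+2-p\equiv1\pmod3,\\
y(y+1)&\text{if }2y+2-p\equiv2\pmod3.
\end{cases}
$$
\end{thm}

\begin{thm}\label{inert}
Let $n$ be odd, with all its prime factors congruent to $2$ modulo $3$. Then $\Zn$ contains a balanced sequence of length $m$ for every positive integer $m\equiv-1\pmod{n\rad(n)}$.
\end{thm}

All three rest on the following lemma, in which each class is rotated by a different angle.

\begin{lem}\label{rot}
Let $\eta=1$ and $3\nmid m$, or let $\eta=-1$ and $3\nmid m+1$. Then $w\mapsto\rho^{\,\eta c(w)}w$ is a permutation of $T_m$.
\end{lem}

\begin{proof}
The rotation $\rho$ preserves $T_m$, and $c(\rho w)\equiv x-y\equiv c(w)+m-1\pmod 3$. So the image of $w$ has class $c(w)\big(1+\eta(m-1)\big)$. The second factor is nonzero modulo $3$ by hypothesis. Hence the image determines $c(w)$, and therefore $w$.
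\end{proof}

By Proposition~\ref{arrays}, this one permutation carries $f_d$ to $g_d$ for all $d\equiv\eta\pmod3$ simultaneously. By Proposition~\ref{sign}, it then suffices to check that the corresponding maps $g_d$ are balanced on $T_m$.

\begin{proof}[Proof of Theorem~\ref{linear}]
The given sequence is the row $x=0$ of $f_1$ on $T_m$. By Lemma~\ref{rot} with $\eta=1$, its Steinhaus triangle is the multiset $g_1(T_m)$. The map $g_1=y-z$ is $n$-periodic modulo $n$, and along each line it is a progression with invertible difference $\pm1$ or $\pm2$. So all line sums of $\chi\circ g_1$ vanish for $\chi\neq1$, and Lemma~\ref{lines} applies.
\end{proof}

The last step is also a case of the theorem on doubly arithmetic triangles in \cite{C11}.

\begin{proof}[Proof of Theorem~\ref{prime}]
The case $p=3$ is covered by Theorem~\ref{linear}. Let $p\geq5$ and $m=p-1$. By \eqref{low}, on $T_m$ we have
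$$
\tfrac23\,g_2\equiv(x+1)(y-z)\pmod p.
$$
The given sequence is the row $x=0$ of $\frac23f_2$. By Lemma~\ref{rot} with $\eta=-1$, its Steinhaus triangle is the multiset of values of $(x+1)(y-z)$ on $T_m$.

For $1\leq r\leq(p-1)/2$, we pair the rows $x+1=r$ and $x+1=p-r$. The first carries the values
$$
r(r+1+2i),\qquad 0\leq i<p-r.
$$
On the second, $y-z$ runs through the symmetric set $\{1-r,3-r,\ldots,r-1\}$. Its values are therefore $r$ times the elements of this set, that is,
$$
r(r+1+2i),\qquad p-r\leq i<p.
$$
Each pair of rows thus contains every element of $\Z/p\Z$ once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inert}]
Put $M=m+1$. If $3\mid M$, use Theorem~\ref{linear}. Otherwise, write $\Zn=\bigoplus_p\Z/p^{a_p}\Z$, and let $f$ and $g$ have components $f_p\bmod p^{a_p}$ and $g_p\bmod p^{a_p}$. Every index $p$ is $-1$ modulo $3$, so $f(T_m)=g(T_m)$ by Lemma~\ref{rot}.

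By Proposition~\ref{cong} with $s=1$, the $p$-component of $g$ is $p^{a_p+1}$-periodic, so $g$ is $M$-periodic. Let $\chi$ be a character whose order on the $p$-component is $p^r>1$, and put $q=M/p^{\,v_p(M)-r}$. Translation by $q\eps$ fixes the other components. By Proposition~\ref{cong} and \eqref{unit}, it adds a nonzero constant to $g_p$ modulo $p^r$. Lemmas~\ref{shift} and~\ref{lines} complete the proof.
\end{proof}

\begin{cor}
Let $n=p^k$ with $p\geq5$ prime. Five of the six classes of admissible lengths modulo $3n$ consist entirely of lengths of balanced sequences in $\Zn$. If $p\equiv2\pmod3$, the proportion of admissible lengths covered is at least $\frac56+\frac1{6p}$.
\end{cor}

\begin{proof}
The admissible lengths are those congruent to $0$ or $-1$ modulo $n$. Theorem~\ref{linear} covers four classes modulo $3n$, and Theorem~\ref{odd} covers the class $0$. For $p\equiv2\pmod3$, Theorem~\ref{inert} covers a fraction $1/p$ of the last class.
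\end{proof}

\section{Balanced sequences in groups of even order}

\begin{thm}\label{even}
Let $G$ be an abelian group of even order $n$ whose Sylow $2$-subgroup is cyclic. Then $G$ contains a balanced sequence of length $m$ for every positive integer $m\equiv0$ or $-1\pmod{12n}$.
\end{thm}

For $G=\Zn$ and $m\equiv0\pmod{12n}$, this is due to Chappelon \cite{C25}. The proof below is independent of his. The difficulty is that the value $\pm2$ in \eqref{unit} is no longer invertible, so that some line sums are nonzero. We work on $P_{-1}$ with
$$
K=K_4+4K_{10},\qquad g=g_4+4g_{10},\qquad f=f_4+4f_{10}.
$$
By Proposition~\ref{arrays}, $f(w)=g(\rho^{\,c(w)}w)$.

\begin{lem}\label{two}
\begin{enumerate}
\item For $r,u\geq1$ and $\eps=e_i-e_j$, we have
$$
g(w+u2^{r+1}\eps)\equiv g(w)+u2^{r-1}\lambda(\omega^i-\omega^j)\pmod{2^r}.
$$
Here $\lambda(\omega^i-\omega^j)$ is even exactly when $\eps$ is parallel to the rows.
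\item For $r\geq3$ and $\eps=e_1-e_2$, we have $g(w+2^r\eps)\equiv g(w)+2^{r-1}\pmod{2^r}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g_4$, part (1) is Proposition~\ref{cong}. The term $4K_{10}$ does not change modulo $2^r$, because $2^r$ divides $4\binom{u2^{r+1}}{k}$ for $1\leq k\leq10$.

For (2), put $\kappa=\omega-\omega^2$ and $A=(1+\omega t)/(1+\omega^2t)$. Then
$$
A^{2^r}=\exp\left(2^r\kappa\Big(t+\frac{t^2}2-\frac{t^4}4-\frac{t^5}5+\frac{t^7}7+\frac{t^8}8-\frac{t^{10}}{10}+\cdots\Big)\right).
$$
We expand this as a product of exponentials of monomials, allowing odd denominators. If $2^{r-1}$ divides $b$, then $2^r$ divides $b^k/k!$ for all $k\geq2$, since $r\geq3$. The only other nonlinear term of degree at most $10$ in these factors is $2^{2r-5}\kappa^2t^8$, which is divisible by $2^{r-2}$. Hence
\begin{align*}
A^{2^r}&\equiv1+2^{r-1}\kappa t^2-2^{r-2}\kappa t^4\pmod{2^r,\ t^5},\\
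A^{2^r}&\equiv1+2^{r-3}\kappa t^8\pmod{2^{r-2},\ t^{11}}.
\end{align*}
It follows that, modulo $2^r$,
$$
K(w+2^r\eps)-K(w)\equiv2^{r-1}\kappa K_2(w)-2^{r-2}\kappa+2^{r-1}\kappa K_2(w)\equiv-2^{r-2}\kappa.
$$
Since $\lambda(\kappa)=2$, this proves (2).
\end{proof}

The characters of order $2$ and $4$ need a direct computation. With $V=y-z$, formula \eqref{exp} gives, on $P_{-1}$,
$$
g_4=\tfrac1{16}\,V\big(9x^3-9x-12-(3x+4)V^2\big).
$$
Modulo $4$ we have $g\equiv g_4$, and each row has period $8$ by Lemma~\ref{two}(1). For a character $\chi$ of order $2^r$ with $r\in\{1,2\}$, let $L_r(s)$ be the sum of $\chi\circ g$ over eight consecutive points of the row $x=s$. The values are listed in Figure~\ref{tab}, and Lemma~\ref{two}(1) gives
\begin{equation}\label{anti}
L_r(s+2^{r+1})=-L_r(s).
\end{equation}
In every row of the table, the entries with $y$ even contain as many $1$'s as $3$'s, and so do the entries with $y$ odd. This remains true after adding $2$ to a row, and hence holds for all rows. So $L_r(s)$ is unchanged if the entries of the row are multiplied by constant or alternating signs.

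\begin{figure}[ht]
$$
\begin{array}{|c|cccccccc|r|r|}
\hline
s\backslash y&0&1&2&3&4&5&6&7&L_1(s)&L_2(s)\\
\hline
0&3&3&1&1&3&3&1&1&-8&0\\
1&3&1&1&2&3&3&1&0&-4&0\\
2&3&3&0&0&1&1&2&2&0&0\\
3&3&1&2&3&1&1&0&3&-4&0\\
4&0&0&0&0&0&0&0&0&8&8\\
5&0&2&0&1&0&0&0&3&4&4\\
6&2&2&1&1&0&0&3&3&0&0\\
7&2&0&3&0&0&0&1&0&4&4\\
\hline
\end{array}
$$
\caption{\label{tab}The values of $g(s,y,-1-s-y)$ modulo $4$}
\end{figure}

\begin{lem}\label{twolines}
Let $\chi$ be a character of $\Z$ of order $2^r>1$, and let $M$ be a multiple of $3\cdot2^{r+2}$. Then $F=\chi\circ f^*$ is $M$-periodic. Its line sums vanish if $r\geq3$, and they are $S_k(s)=\frac M{24}L_r(s)$ if $r\leq2$.
\end{lem}

\begin{proof}
Periodicity follows from Lemma~\ref{two}(1). Consider the points of class $c$ on the line $\{w_k=s\}$, of direction $\eps$. On these points $f=g\circ\rho^c$, and $\rho^c$ maps the line to $\{w_{k+c}=s\}$, with indices modulo $3$.

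If $c\not\equiv-k$, this image is not a row. Translation by $3\cdot2^{r+1}\eps$ preserves the class and the parity of $x$, and it changes the sign of $F$ by Lemma~\ref{two}(1). So these points contribute zero.

If $c\equiv-k$, the image is the row $x=s$. For $r\geq3$, translation by $3\cdot2^r\eps$ changes the sign of $F$ by Lemma~\ref{two}(2). For $r\leq2$, the $M/3$ points of class $c$ meet each position modulo $8$ exactly $M/24$ times. The sign $(-1)^x$ is constant or alternating along the line, so their contribution is $\frac M{24}L_r(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Let $M$ be a positive multiple of $12n$, and let $\Z/2^a\Z$ be the Sylow $2$-subgroup. Define an array $\Phi:P_{-1}\to G$ as follows. Its $2$-component is $f\bmod2^a$. Its other components are given by Lemma~\ref{sylow}, with $\sigma=1$ for $p=3$ and $\sigma=0$ otherwise. Then $\Phi^*$ is $M$-periodic. We show that it is balanced on the triangles
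$$
T=T(-12-M,6,6)\qquad\text{and}\qquad T'=T(-12-M,7,6),
$$
of sizes $M$ and $M-1$. By Proposition~\ref{sign}, this proves the theorem.

Suppose first that $\chi$ is nontrivial on the Sylow $p$-subgroup for some odd $p$, and define $q$ by \eqref{q}. Then $6\mid q$, because $v\geq1$ when $p=3$, and all the other components are $q$-periodic. So $\chi\circ\Phi^*$ satisfies \eqref{eqshift} in every direction, and its sums on $T$ and $T'$ vanish.

Otherwise $\chi$ has order $2^r$ with $1\leq r\leq a$. If $r\geq3$, we conclude by Lemmas~\ref{twolines} and~\ref{lines}. Let $r\leq2$ and put
$$
D(s)=\sum_{i=0}^{M-1}i\,L_r(s+i).
$$
By \eqref{anti}, the function $D$ has period $2^{r+2}$, and
$$
D(s)=-\frac M2\sum_{i=0}^{2^{r+1}-1}L_r(s+i),\qquad D(s+1)=D(s)+M L_r(s).
$$
For both values of $r$, Figure~\ref{tab} and \eqref{anti} give $D(4)=-8M$ and $D(6)=4M$. Since $-12-M\equiv4\pmod{2^{r+2}}$, Lemmas~\ref{lines} and~\ref{twolines} yield
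$$
\sum_{w\in T}\chi(\Phi^*(w))=-\frac1{24}\big(D(4)+2D(6)\big)=0.
$$
Finally, $T'$ is obtained from $T$ by removing the side $y=6$, whose sum is $\frac M{24}L_r(6)=0$.
\end{proof}

When $4\nmid n$, the modulus $12n$ can be lowered for the class $0$.

\begin{prop}
If $n\equiv2\pmod4$, then $\Zn$ contains a balanced sequence of length $m$ for every positive multiple $m$ of $4n$.
\end{prop}

\begin{proof}
Write $\Zn=\Z/2\Z\oplus\Z/n'\Z$. On $P_{m-1}$, put $g'=g_4+g_1$ and $f'=f_4+f_1$, both modulo $2$. Since $(1+t)^m\equiv1\pmod{2,\,t^8}$, Figure~\ref{tab} also gives $g_4$ modulo $2$ on $P_{m-1}$. As $g_1\equiv x+1\pmod2$, the sum of $(-1)^{g'}$ over eight consecutive points of the row $x=s$ is $L'(s)=(-1)^{s+1}L_1(s)$. Its values for $s=0,1,2,3$ are $8,-4,0,-4$, and $L'(s+4)=-L'(s)$. Therefore
\begin{equation}\label{centre}
\sum_{i=0}^{m-1}L'(i)=\sum_{i=0}^{m-1}i\,L'(i)=0.
\end{equation}
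Along the lines that are not rows, translation by $4\eps$ changes the sign of $(-1)^{g'}$.

If $3\nmid m$, take the antisymmetric array $(f',\,f_1\bmod n')$. By Lemma~\ref{rot} we may replace it on $T_m$ by $(g',\,g_1\bmod n')$. For a character that is nontrivial on $\Z/n'\Z$, Lemma~\ref{shift} applies with $q=8$. The character of order $2$ has sum zero by \eqref{centre} and Lemma~\ref{lines}.

If $3\mid m$, take $(f',f'')$, where $f''$ is the array used for $\Z/n'\Z$ in Theorem~\ref{odd}. That proof handles the characters of odd order, so consider $F=(-1)^{f'}\chi(f'')$. If $\chi^3\neq1$, the integer $q$ in \eqref{q}, with $M=m$, is a multiple of $24$, and Lemma~\ref{shift} still applies. If $\chi^3=1$, then $\chi(f''(w))=\gamma(c(w))$ for some function $\gamma$, because $h_1\equiv y-z\pmod3$. Arguing class by class as in Lemma~\ref{twolines}, we get $S_k(s)=\frac m{24}\gamma(-k)L'(s)$. We conclude again by \eqref{centre} and Lemma~\ref{lines}.
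\end{proof}

\section{Concluding remarks and open subproblems}

Our constructions settle Molluzzo's question in all abelian $3$-groups, but they fall short of settling it in $\Z/p^k\Z$ for other primes $p$. For $p\geq5$, one class modulo $3p^k$ is only partly covered. Theorem~\ref{prime} does not extend as it stands to longer lengths, because $g_2$ vanishes modulo $p$ on the rows $x\equiv-1\pmod p$, which then meet the triangle.

\begin{subprob}
Let $n=p^k$ with $p\geq5$. Is there a balanced sequence in $\Zn$ of every length $m\equiv-1\pmod n$ divisible by $3$?
\end{subprob}

For even $n$, all lengths $m\equiv0,-1\pmod{2n}$ are admissible, so Theorem~\ref{even} loses a factor $6$ in these two classes. Moreover, Lemma~\ref{lines} needs a period dividing $m$ or $m+1$. It gives nothing for the admissible lengths at which some prime factors of $n$ divide $m$ and others divide $m+1$.

\begin{subprob}
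Is there an absolute constant $C$ such that every admissible length $m\geq Cn$ is the length of a balanced sequence in $\Zn$?
\end{subprob}

\begin{thebibliography}{9}
\bibitem{C08} J. Chappelon, On a problem of Molluzzo concerning Steinhaus triangles in finite cyclic groups, \textit{Integers} 8 (2008), \#A37; arXiv:0801.0395.
\bibitem{Cth} J. Chappelon, \textit{Graphes de Steinhaus r\'eguliers et triangles de Steinhaus dans les groupes cycliques}, Ph.D. thesis, Universit\'e du Littoral C\^ote d'Opale, 2008.
\bibitem{C11} J. Chappelon, A universal sequence of integers generating balanced Steinhaus figures modulo an odd number, \textit{J. Combin. Theory Ser. A} 118 (2011), 291--315; arXiv:0908.2516.
\bibitem{C25} J. Chappelon, Balanced Steinhaus triangles, arXiv:2508.05159 (2025).
\bibitem{CE} J. Chappelon and S. Eliahou, On the problem of Molluzzo for the modulus 4, \textit{Integers} 12 (2012), \#A18.
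\bibitem{Ha} H. Harborth, Solution of Steinhaus's problem with plus and minus signs, \textit{J. Combin. Theory Ser. A} 12 (1972), 253--259.
\bibitem{Mo} J. C. Molluzzo, Steinhaus graphs, in \textit{Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer, 1978, 394--402.
\bibitem{St} H. Steinhaus, \textit{One Hundred Problems in Elementary Mathematics}, Pergamon, 1963.
\end{thebibliography}

\end{document}
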